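\documentclass[12pt, twoside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\States}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Cell Swelling by Osmosis: a Hilbert Space Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zaal showed that a radially symmetric model for an osmotic cell is a well-posed gradient flow of internal energy plus surface area. A short proof of this theorem is given by placing the states in a Hilbert space, where a single variation with prescribed Jacobian yields the regularity of the pressure, the diffusion law and the osmotic force at once. The proof needs no doubling condition, and it gives uniqueness of weak solutions without any assumption on their energy or its dissipation.
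\end{abstract}

\section{Introduction}

A membrane that lets water pass, but holds back the substance dissolved in it, is pushed outward by the solute and pulled inward by its own surface tension. Zaal \cite{Zaal} proved that, for a spherical cell, the resulting free boundary problem is a gradient flow. The purpose of this article is to give a simpler proof.

\subsection{The model and its variational structure}

The treatment of diffusion as a gradient flow for the Wasserstein metric goes back to Jordan, Kinderlehrer and Otto \cite{JKO}. Portegies and Peletier \cite{PP} carried it over to a one-dimensional moving boundary problem, for which they derived a contraction property directly from the weak formulation. For the osmosis model without symmetry, classical solutions were constructed by Lippoth and Prokert \cite{LP}. More references on the model can be found in \cite{LPP}.

The main result of \cite{Zaal} has two halves, Theorems 3.9 and 5.1 in the numbering of the arXiv version. The first says that every initial state gives rise to a unique minimizing movement, which is a curve of maximal slope and solves an evolution variational inequality. The second says that the curves of maximal slope are the weak solutions with decreasing energy. They are linked by a formula for the local slope, Theorem 4.3. The proofs use the metric theory of Ambrosio, Gigli and Savar\'e \cite{AGS} and much of their calculus in the Wasserstein space: the description of absolutely continuous curves by the continuity equation, the differentiation of optimal maps along curves, and the first variation of the internal energy. The structure theory of $BV$ functions enters as well. None of these tools is needed below.

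\subsection{Mathematical formulation}

Let $n\ge2$ and $\kappa>0$. The cell is a ball $B_{r(t)}\subset\R^n$, and the concentration $u$ is a function of $t$ and $\rho=|x|$ with total mass $1$. The problem reads
\begin{equation}\label{eq:problem}
\left\{\begin{aligned}
u_t&=\kappa\Delta p(u)&\qquad&\text{in }B_{r(t)},\\
-\kappa\,\partial_\rho p(u)&=ur'&&\text{on }\partial B_{r(t)},\\
r'&=p(u)-\frac{n-1}{r}&&\text{on }\partial B_{r(t)}.
\end{aligned}\right.
\end{equation}
The pressure $p(c)=cf'(c)-f(c)$, $p(0)=0$, comes from an energy density $f:[0,\infty)\to\R$. It is assumed that $f$ is continuous, convex, and $C^1$ on $(0,\infty)$, with $f(0)=0$ and $f(c)/c\to\infty$ as $c\to\infty$. Then $p$ is continuous, nonnegative and nondecreasing. It is also assumed that
\begin{equation}\label{eq:mccann}
\ell\mapsto\ell^nf(\ell^{-n})\quad\text{is convex on }(0,\infty),
\end{equation}
which is McCann's condition \cite{McCann}. The basic example is $f(c)=c\log c$, with $p(c)=c$.

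Condition \eqref{eq:mccann} is used in the proofs of all three theorems of \cite{Zaal}, where it is presented as a consequence of the convexity of $f$. It is not one, and Remark \ref{rem:mccann} shows that Theorem 3.9 of \cite{Zaal} is false without it. It is therefore listed here as a hypothesis. The other conditions on $f$ in \cite{Zaal} (strict convexity, doubling, and a rate of decay at $0$) are not needed.

The proof describes a state by its radius and its quantile function, which turns Zaal's metric into a Hilbert norm. This device is well known for Wasserstein flows on the line; see for instance \cite{BCDP}. It leaves two computations to be done. The first, Lemma \ref{lem:variation}, deforms the cell by a map with prescribed Jacobian, changing volumes only where $u$ is bounded. Variations of this kind were used by Ball \cite{Ball} in radial elasticity. The second, Lemma \ref{lem:tangent}, is the tangent inequality behind McCann's displacement convexity, with a boundary term as in \cite[\S4]{Zaal}. Convexity of the energy then follows from these two lemmas by an averaging argument in the manner of \cite{CJT,DS}. The only result on evolution equations that is quoted is the classical theorem on convex functionals in a Hilbert space.

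Section \ref{s:space} introduces the Hilbert space, and Section \ref{s:convexity} contains the two computations. Theorems 4.3 and 3.9 of \cite{Zaal} are proved in Section \ref{s:slope}, as Theorems \ref{th:slope} and \ref{th:flow}. Theorem 5.1 of \cite{Zaal} is proved in Section \ref{s:weak}, as Theorem \ref{th:weak}. Section \ref{s:permeability} deals with a membrane of varying permeability.

\section{Embedding in a Hilbert space}\label{s:space}

\subsection{Radii and mass profiles}

Write $V(\rho)=\omega_n\rho^n$ and $P(\rho)=n\omega_n\rho^{n-1}$ for the volume and perimeter of $B_\rho$. A \emph{state} is a pair $z=(r,u)$, where $r>0$ and $u$ is a radial probability density that vanishes outside $B_r$. The set of states is $\States$. The cumulative mass and the quantile function of $u$ are
\[
M_u(\rho)=\int_0^\rho uP,\qquad X_u(m)=\min\{\rho\ge0:M_u(\rho)\ge m\},\quad m\in[0,1].
\]
The following elementary properties will be used. The function $X_u$ is nondecreasing with values in $[0,r]$, $M_u(X_u(m))=m$, and $\rho<X_u(m)$ if and only if $M_u(\rho)<m$. Hence
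\begin{equation}\label{eq:push}
\int_0^1g(X_u)\ud m=\int_0^rg\,uP\ud\rho
\end{equation}
whenever either side makes sense. For densities supported in a fixed ball, $X_{u_k}\to X_u$ in $L^2(0,1)$ if and only if $M_{u_k}\to M_u$ pointwise.

The squared distance between $(r,u)$ and $(s,w)$ used in \cite{Zaal} is
\[
|\iota(r)-\iota(s)|^2+\kappa^{-1}W_2^2(u,w),\qquad\text{where }\iota(r)=\int_0^r\sqrt P,
\]
and the Wasserstein distance of radial densities is $W_2(u,w)=\|X_u-X_w\|_{L^2(0,1)}$. From now on, $(r,u)$ is identified with the point $(\iota(r),X_u)$ of
\[
H=\R\times L^2(0,1),\qquad\ip{(a,X)}{(b,Y)}=ab+\frac1\kappa\int_0^1XY\ud m,
\]
so that the distance between two states is $|z-y|$. The same bracket denotes the pairing of $\R\times L^1(0,1)$ with $\R\times L^\infty(0,1)$, which contains $\States$.

\subsection{The variational formulation}

The internal and total energy of a state are
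\[
\Psi(z)=\int_0^rf(u)P\ud\rho,\qquad\Phi(z)=\Psi(z)+P(r).
\]
Both are set equal to $+\infty$ on $H\setminus\States$.

\begin{lem}\label{lem:compact}
There is a constant $C$ such that $\Psi(z)\ge-C(1+|z|^2)$. For every $E\in\R$, the radius is bounded below on $\{\Psi\le E\}$ by some $r_E>0$, and this set meets every closed ball of $H$ in a compact set. States of finite energy are dense in $\States$.
\end{lem}
\begin{proof}
Jensen's inequality gives $\Psi(z)\ge V(r)f(1/V(r))$. The right hand side tends to $+\infty$ as $r\downarrow0$, and it is at least $V(r)\min f\ge-C(1+\iota(r)^2)$.

Let $(r_k,u_k)$ be a bounded sequence in $\{\Psi\le E\}$. Along a subsequence, $r_k\to r>0$, and $u_k\rightharpoonup u$ in $L^1$ by superlinearity and the Dunford--Pettis theorem. Then $(r,u)$ is a state, $\Psi(r,u)\le E$ by convexity of $f$, and $M_{u_k}\to M_u$ pointwise. Thus $(r_k,u_k)\to(r,u)$ in $H$. For the last claim, approximate $u$ by $\min\{u,k\}$, normalized to have mass $1$.
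\end{proof}

In particular, $\Psi$ and $\Phi$ are lower semicontinuous. If $\phi$ is either of them and $h>0$ is small enough, independently of $z\in H$, then
\begin{equation}\label{eq:step}
y\mapsto\phi(y)+\frac1{2h}|y-z|^2
\end{equation}
has a minimizer.

Some definitions from \cite{AGS} are recalled next, for a functional $\phi:H\to(-\infty,\infty]$. If $\phi(z)<\infty$, the \emph{subdifferential} $\partial\phi(z)$ consists of all $\xi\in H$ with $\phi(y)\ge\phi(z)+\ip\xi{y-z}+o(|y-z|)$ as $y\to z$, and the \emph{local slope} is
\[
|\partial\phi|(z)=\limsup_{y\to z}\frac{(\phi(z)-\phi(y))^+}{|z-y|}.
\]
If $\phi(z)=\infty$, these are $\emptyset$ and $\infty$. A continuous curve $z:[0,\infty)\to H$ is a \emph{curve of maximal slope} if it is locally absolutely continuous on $(0,\infty)$, and $\phi\circ z$ agrees almost everywhere with a nonincreasing real function $e$ such that
\begin{equation}\label{eq:maxslope}
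e'\le-\tfrac12|z'|^2-\tfrac12|\partial\phi|^2(z)\quad\text{almost everywhere.}
\end{equation}
Given time steps $h_k>0$ with $\sum h_k=\infty$ and a point $z^0$, a \emph{discrete solution} is the piecewise constant interpolation of a sequence in which $z^k$ minimizes \eqref{eq:step} for $h=h_k$, $z=z^{k-1}$. A \emph{minimizing movement} starting at $z_0$ is a pointwise limit of discrete solutions as the mesh $\sup h_k$ tends to $0$, with $z^0\to z_0$ and $\phi(z^0)\to\phi(z_0)$. It is called \emph{generalized} if the limit is only taken along one sequence of partitions.

The following theorem is classical. See Brezis \cite[Chapter III]{Brezis}, or \cite[\S1.4, Theorems 2.4.15 and 4.0.4]{AGS}, and Kobayashi \cite{Kobayashi} for variable time steps.

\begin{thm}\label{th:hilbert}
Let $\phi:H\to(-\infty,\infty]$ be lower semicontinuous, with $\phi-\frac\lambda2|\cdot|^2$ convex for some $\lambda\le0$. Then $|\partial\phi|(z)=\inf\{|\xi|:\xi\in\partial\phi(z)\}$.

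For every $z_0$ in the closure of $\{\phi<\infty\}$, there is a continuous curve $z:[0,\infty)\to H$, locally Lipschitz on $(0,\infty)$, with $z(0)=z_0$ and $-z'\in\partial\phi(z)$ almost everywhere. These properties determine $z$ on every interval $[0,T]$. The function $\phi\circ z$ is nonincreasing. For all $t>0$, and for $t=0$ if $|\partial\phi|(z_0)<\infty$, the right derivatives below exist, are finite, and satisfy
\begin{equation}\label{eq:energy}
\frac{\mathrm d^+}{\mathrm dt}\phi(z(t))=-|\partial\phi|^2(z(t))=-\Bigl|\frac{\mathrm d^+}{\mathrm dt}z(t)\Bigr|^2.
\end{equation}
If the mesh is small, there is exactly one discrete solution for each $z^0$. It converges to $z$, uniformly on bounded intervals, as the mesh tends to $0$ and $z^0\to z_0$.
\end{thm}

\section{Pressure and Convexity}\label{s:convexity}

\subsection{The gradient of the internal energy}

A state $z=(r,u)$ will be called \emph{regular} if $p(u)\in W^{1,1}(B_r)$. Since $u$ is radial, this means that
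\begin{equation}\label{eq:regular}
p(u(\sigma))=\beta-\int_\sigma^rq\ud\rho\quad\text{for almost all }\sigma\in(0,r),\qquad\int_0^r|q|P\ud\rho<\infty.
\end{equation}
Here $\beta\ge0$ is the trace of $p(u)$ on the membrane, and $q$ is its radial derivative. On $\{u=0\}$ the pressure vanishes, so $q=0$ almost everywhere on that set. Therefore \eqref{eq:push} gives
\begin{equation}\label{eq:pushq}
\int_0^1g(X_u)\,\frac qu(X_u)\ud m=\int_0^rg\,qP\ud\rho
\end{equation}
for bounded Borel functions $g$. For regular $z$, define
\[
Gz=\Bigl(-\beta\sqrt{P(r)},\ \kappa\,\frac qu(X_u)\Bigr)\in\R\times L^1(0,1).
\]

\begin{lem}\label{lem:variation}
If $\xi\in\partial\Psi(z)$, then $z$ is regular and $\xi=Gz$.
\end{lem}
\begin{proof}
Write $\xi=(b,\eta)$, and put $\beta=-b/\sqrt{P(r)}$ and $q=\kappa^{-1}u\,\eta(M_u)$. By \eqref{eq:push}, $qP$ is integrable. It suffices to prove the identity in \eqref{eq:regular} for this $\beta$ and $q$.

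Fix $k>0$ and a Borel function $\theta:(0,r)\to[-1,1]$ that vanishes where $u>k$. For $|\tau|<\frac12$, define an increasing map $S_\tau$ by
\[
V(S_\tau(\rho))=\int_0^\rho(1+\tau\theta)P.
\]
Explicitly, $S_\tau(\rho)=\rho(1+\tau\bar\theta(\rho))^{1/n}$, where $\bar\theta(\rho)$ is the mean of $\theta$ over $B_\rho$. Hence, uniformly on $(0,r]$,
\[
S_\tau(\rho)=\rho+\tau\zeta(\rho)+O(\tau^2),\qquad\zeta(\rho)=\frac1{P(\rho)}\int_0^\rho\theta P.
\]
As $S_\tau$ multiplies volumes by $1+\tau\theta$, it carries $z$ to the state $z_\tau=(S_\tau(r),u_\tau)$ with $u_\tau(S_\tau)=u/(1+\tau\theta)$ and $X_{u_\tau}=S_\tau(X_u)$. The curve $z_\tau$ has velocity $(\sqrt{P(r)}\,\zeta(r),\zeta(X_u))$ in $H$ at $\tau=0$, and
\[
\Psi(z_\tau)=\int_0^r(1+\tau\theta)f\Bigl(\frac u{1+\tau\theta}\Bigr)P\ud\rho.
\]
The $\tau$-derivative of the integrand is $-\theta\,p(u/(1+\tau\theta))P$, which is bounded by $p(2k)P$ in absolute value. So one may differentiate under the integral. Since $\tau$ can have either sign, the definition of $\partial\Psi(z)$ and Fubini's theorem give
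\[
-\int_0^r\theta\,p(u)P=-\beta P(r)\zeta(r)+\int_0^rq\zeta P=\int_0^r\theta(\sigma)\Bigl(-\beta+\int_\sigma^rq\Bigr)P(\sigma)\ud\sigma.
\]
As $\theta$ and $k$ are arbitrary, \eqref{eq:regular} follows.
\end{proof}

Note that osmosis appears here as a constant of integration. The component of $\xi$ that acts on the membrane is forced to be the boundary value of the pressure, up to the factor $-\sqrt{P(r)}$.

\begin{lem}\label{lem:tangent}
If $z$ is regular, then $\Psi(z)<\infty$, and $\Psi(y)\ge\Psi(z)+\ip{Gz}{y-z}$ for all $y\in\States$.
\end{lem}
\begin{proof}
Let $y=(s,w)$ have finite energy. The map $T=X_w\circ M_u$ is nondecreasing with values in $[0,s]$, and $T(X_u)=X_w$. By \eqref{eq:push}, it transports $uP\ud\rho$ to $wP\ud\rho$. So, for almost every $\rho$ with $u(\rho)>0$, the point $T(\rho)$ avoids the null set where $M_w'=wP$ fails, and the chain rule can be applied to $M_w\circ T=M_u$. It gives
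\[
w(T)=u/D,\qquad D=T'\,(T/\rho)^{n-1}>0,
\]
where $T'$ is the pointwise derivative. Consequently,
\[
\Psi(y)=\int_{\{u>0\}}\frac{f(w(T))}{w(T)}\,uP\ud\rho=\int_{\{u>0\}}Df(u/D)P\ud\rho.
\]
By \eqref{eq:mccann}, $\ell\mapsto\ell^nf(u\ell^{-n})$ lies above its tangent at $\ell=1$, which has slope $-np(u)$. By the inequality of arithmetic and geometric means, $nD^{1/n}\le T'+(n-1)T/\rho=(PT)'/P$. Taking $\ell=D^{1/n}$, one finds
\begin{equation}\label{eq:pointwise}
Df(u/D)P\ge f(u)P-p(u)\bigl((PT)'-nP\bigr).
\end{equation}

Represent $p(u)$ by the right hand side of \eqref{eq:regular}, which is continuous and nonnegative on $(0,r]$. If $N$ is nondecreasing on $(0,r)$ and $0\le N\le CP$ for some $C$, then $N(0+)=0$, and Fubini's theorem gives
\[
\int_0^rp(u)N'\ud\rho\le\int_{(0,r)}p(u)\ud N=\beta N(r-)-\int_0^rqN\ud\rho<\infty,
\]
with equality if $N$ is absolutely continuous. Apply this to $N=PT$, and to $N=\rho P$, for which $N'=nP$. The right hand side of \eqref{eq:pointwise} vanishes where $u=0$, so integration yields
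\[
\Psi(y)\ge\Psi(z)-\beta P(r)(s-r)+\int_0^r(T-\rho)qP\ud\rho.
\]
In particular, $\Psi(z)<\infty$. Since $\iota$ is convex, $\sqrt{P(r)}\,(s-r)\le\iota(s)-\iota(r)$. Together with $\beta\ge0$ and \eqref{eq:pushq}, this shows that the last two terms add up to at least $\ip{Gz}{y-z}$.
\end{proof}

\subsection{$\lambda$-convexity}

\begin{lem}\label{lem:convex}
The functional $\Psi$ is convex on $H$.
\end{lem}
\begin{proof}
Let $z=(1-\tau)z_0+\tau z_1$, where $z_0,z_1$ have finite energy and $0<\tau<1$. Let $y_h$ minimize \eqref{eq:step} for $\phi=\Psi$. Then $(z-y_h)/h\in\partial\Psi(y_h)$, so Lemmas \ref{lem:variation} and \ref{lem:tangent} give $\Psi(z_i)\ge\Psi(y_h)+h^{-1}\ip{z-y_h}{z_i-y_h}$ for $i=0,1$. Averaging,
\[
(1-\tau)\Psi(z_0)+\tau\Psi(z_1)\ge\Psi(y_h)+h^{-1}|z-y_h|^2.
\]
By the lower bound in Lemma \ref{lem:compact}, $y_h\to z$ as $h\downarrow0$. Lower semicontinuity finishes the proof.
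\end{proof}

In the coordinate $a=\iota(r)$, the perimeter is $\Pi(a)=c_n|a|^{2(n-1)/(n+1)}$, with $c_n>0$. Let $\eps>0$. If $n\ge3$, then $\Pi$ is convex; put $\Pi_\eps=\Pi$ and $\lambda_\eps=0$. If $n=2$, let $\Pi_\eps$ be the product of $\Pi$ and a smooth function with values in $[0,1]$ that equals $0$ for $a\le\iota(\eps)/2$ and $1$ for $a\ge\iota(\eps)$; put $\lambda_\eps=\inf\Pi_\eps''\in(-\infty,0)$. In both cases, $\Phi_\eps=\Psi+\Pi_\eps$ satisfies the hypotheses of Theorem \ref{th:hilbert} with $\lambda=\lambda_\eps$, and
\[
\Psi\le\Phi_\eps\le\Phi,\qquad\Phi_\eps=\Phi\text{ near every state with }r>\eps.
\]

For regular $z$, define
\[
Az=Gz+\bigl(\Pi'(\iota(r)),0\bigr)=\Bigl(\sqrt{P(r)}\Bigl(\frac{n-1}r-\beta\Bigr),\ \kappa\,\frac qu(X_u)\Bigr).
\]
Since $\Pi$ is smooth on $(0,\infty)$, Lemmas \ref{lem:variation} and \ref{lem:tangent} show that
\begin{equation}\label{eq:subdiff}
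\partial\Phi(z)=\begin{cases}\{Az\}&\text{if $z$ is regular and $Az\in H$,}\\ \emptyset&\text{otherwise.}\end{cases}
\end{equation}
Adding the tangent inequality for $\Pi_\eps$ to Lemma \ref{lem:tangent}, and using $\Phi\ge\Phi_\eps$, one also obtains
\begin{equation}\label{eq:key}
\Phi(y)\ge\Phi(z)+\ip{Az}{y-z}+\frac{\lambda_\eps}2|y-z|^2
\end{equation}
for all $y\in\States$ and all regular $z$ with $r>\eps$, whether or not $Az\in H$.

\section{Curves of maximal slope}\label{s:slope}

\begin{thm}\label{th:slope}
The local slope of $\Phi$ at a state $z=(r,u)$ is finite if and only if $p(u)\in W^{1,1}(B_r)$ and $|\nabla p(u)|^2/u$ is integrable over $\{u>0\}$. In that case,
\[
|\partial\Phi|^2(z)=|Az|^2=P(r)\Bigl(\frac{n-1}r-\beta\Bigr)^2+\kappa\int_{\{u>0\}}\frac{|\nabla p(u)|^2}u\ud x.
\]
\end{thm}
\begin{proof}
Apply the first assertion of Theorem \ref{th:hilbert} to $\Phi_\eps$ with $\eps<r$, and use \eqref{eq:subdiff} and \eqref{eq:push}.
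\end{proof}

All notions of solution will be compared with the following one, in which the velocity is only required to be integrable. A continuous curve $z:[0,\infty)\to\States$ is a \emph{Lagrangian solution} if $z(t)$ is regular for almost all $t$, the function $Az$ is locally integrable on $(0,\infty)$ with values in $\R\times L^1(0,1)$, and
\[
z(t_1)-z(t_0)=-\int_{t_0}^{t_1}Az\ud t\qquad\text{for }0<t_0<t_1.
\]

\begin{lem}\label{lem:unique}
If $z$ and $y$ are Lagrangian solutions whose radii exceed $\eps$ on $[0,T]$, then
\begin{equation}\label{eq:contraction}
|z(t)-y(t)|\le e^{-\lambda_\eps t}|z(0)-y(0)|\qquad\text{for }0\le t\le T.
\end{equation}
In particular, a Lagrangian solution is determined by its initial value.
\end{lem}
\begin{proof}
The two quantile functions are bounded by the radii. For almost every $m$, they are locally absolutely continuous in $t>0$, and their time derivatives are integrable over $(0,1)\times(t_0,T)$ for $t_0>0$. By the chain rule and Fubini's theorem, $|z-y|^2$ is locally absolutely continuous on $(0,T]$, with derivative $-2\ip{Az-Ay}{z-y}$. Adding \eqref{eq:key} to the same inequality with $z$ and $y$ interchanged bounds this derivative by $-2\lambda_\eps|z-y|^2$. Gronwall's lemma gives \eqref{eq:contraction}. For uniqueness, note that on $[0,T]$ the radii are continuous and positive, so a suitable $\eps$ exists.
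\end{proof}

\begin{thm}\label{th:flow}
For every $z_0\in\States$, there is a unique Lagrangian solution $z=(r,u)$ with $z(0)=z_0$, and $\inf_tr(t)>0$. Let $\lambda=\lambda_\eps$ with $0<\eps<\inf_tr(t)$. Thus $\lambda=0$ if $n\ge3$. If $n=2$, one value of $\lambda$ can be used for all $z_0$ in a sublevel of $\Phi$. Moreover:
\begin{enumerate}[(i)]
\item $z$ is the unique minimizing movement, and the unique generalized minimizing movement, for $\Phi$ starting at $z_0$.
\item $z$ is the unique curve of maximal slope for $\Phi$ starting at $z_0$. It is locally Lipschitz on $(0,\infty)$, and $\Phi\circ z$ is nonincreasing. For all $t>0$, and for $t=0$ if $|\partial\Phi|(z_0)<\infty$, the slope is finite and \eqref{eq:energy} holds with $\phi=\Phi$.
\item Among continuous curves starting at $z_0$ that are locally absolutely continuous on $(0,\infty)$, $z$ is the only one that satisfies, for every $y$ of finite energy and almost all $t>0$,
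\begin{equation}\label{eq:evi}
\frac12\frac{\mathrm d}{\mathrm dt}|z(t)-y|^2+\frac\lambda2|z(t)-y|^2+\Phi(z(t))\le\Phi(y).
\end{equation}
\item Any two of these solutions satisfy \eqref{eq:contraction} for all $t\ge0$, with $\eps$ below both radii.
\end{enumerate}
\end{thm}
\begin{proof}
Let $z^\eps$ be the curve that Theorem \ref{th:hilbert} provides for $\Phi_\eps$ and $z_0$. It has finite energy for $t>0$, so it stays in $\States$. By continuity, there are $\eps_0,t_0>0$ such that the radius of $z^{\eps_0}$ exceeds $\eps_0$ on $[0,t_0]$. Put $E=\Phi(z^{\eps_0}(t_0))$, and take $\eps<\min\{\eps_0,r_E\}$. Then $z^\eps=z^{\eps_0}$ on $[0,t_0]$, because $\Phi_\eps=\Phi_{\eps_0}$ near this arc. For $t\ge t_0$ one has $\Psi(z^\eps)\le\Phi_\eps(z^\eps)\le E$, so the radius is at least $r_E$. Hence the radius of $z:=z^\eps$ always exceeds $\eps$. If $\Phi(z_0)\le E$ is given in advance, the same is true for every $\eps<r_E$.

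Now $\Phi=\Phi_\eps$ near each $z(t)$, so $z'=-Az$ almost everywhere by \eqref{eq:subdiff}. Thus $z$ is a Lagrangian solution. Its uniqueness and (iv) follow from Lemma \ref{lem:unique}.

(i) Fix $T>0$. If the mesh is small and $z^0$ is close to $z_0$, the discrete solution for $\Phi_\eps$ is uniformly close to $z$ on $[0,T]$, so its radius exceeds $\eps$ there. Since $\Phi\ge\Phi_\eps$, with equality at these points, each of them is also the unique minimizer in the corresponding step for $\Phi$. Discrete solutions for $\Phi$, which exist by Lemma \ref{lem:compact}, therefore agree with those for $\Phi_\eps$ on $[0,T]$, and converge to $z$.

(ii) The properties of $z$ are contained in Theorem \ref{th:hilbert}, and they imply \eqref{eq:maxslope}. Let $y$ be any curve of maximal slope, with $e$ as in \eqref{eq:maxslope}. For almost all $t$, both $y$ and $e$ are differentiable at $t$, $e(t)=\Phi(y(t))$, and the slope at $y(t)$ is finite, hence equal to $|Ay(t)|$. Apply \eqref{eq:key} at $y(t)$ to the state $y(t+h)$, and let $h\downarrow0$ through values with $e(t+h)=\Phi(y(t+h))$. This gives $e'\ge\ip{Ay}{y'}$, and \eqref{eq:maxslope} turns into $|y'+Ay|^2\le0$. So $y$ is a Lagrangian solution.

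(iii) Where a curve is differentiable, \eqref{eq:evi} reads
\[
\Phi(y)\ge\Phi(z)+\ip{-z'}{y-z}+\frac\lambda2|y-z|^2.
\]
For the solution constructed above, this is \eqref{eq:key}. Conversely, suppose that a curve satisfies it. The graph of $\Phi$ over $\{\Phi<\infty\}$ is separable, so the exceptional set of times can be chosen independent of $y$. Then $-z'\in\partial\Phi(z)$ almost everywhere, and the curve is a Lagrangian solution by \eqref{eq:subdiff}.
\end{proof}

\begin{rem}\label{rem:mccann}
Condition \eqref{eq:mccann} is necessary for \eqref{eq:evi} to be solvable from every initial state with $\lambda$ uniform on sublevels. Let $z_*$ be the midpoint of two states $y_0,y_1$, and let $z$ solve \eqref{eq:evi} with $z(0)=z_*$. Average \eqref{eq:evi} over $y=y_0,y_1$, and let $t\downarrow0$ through times at which $\frac{\mathrm d}{\mathrm dt}|z(t)-z_*|^2\ge0$. As in \cite{DS}, lower semicontinuity gives
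\[
\Phi(z_*)+\tfrac\lambda8|y_0-y_1|^2\le\tfrac12\Phi(y_0)+\tfrac12\Phi(y_1).
\]
Apply this to the states with $r=1$ and $u=\ell^{-n}\chi_{B_{\delta\ell}}+c_\delta\chi_{B_1\setminus B_{1/2}}$, where $\delta$ is small and $c_\delta$ makes the mass equal to $1$. As points of $H$ they depend affinely on $\ell$, and their squared distances are $O(\delta^{n+2})$. Their energy is $C_\delta+V(\delta)\ell^nf(\ell^{-n})$, with $C_\delta$ bounded. Dividing by $V(\delta)$ and letting $\delta\downarrow0$ gives \eqref{eq:mccann}. For $n\ge3$, the function $f(c)=c^2-\sqrt c$ meets all conditions stated in \cite{Zaal}, but $\ell^nf(\ell^{-n})=\ell^{-n}-\ell^{n/2}$ is not convex.

The mere existence of a generalized minimizing movement for data of finite energy \cite[Theorem 2.8]{Zaal} does not require \eqref{eq:mccann}. By \cite[Proposition 2.2.3]{AGS}, it follows from the lower bound and the compactness in Lemma \ref{lem:compact}.
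\end{rem}

\section{Weak Solutions}\label{s:weak}

\begin{defin}
A continuous curve $z=(r,u):[0,\infty)\to\States$ is a \emph{weak solution} of \eqref{eq:problem} if $p(u(t))\in W^{1,1}(B_{r(t)})$ for almost all $t$, its trace $\beta(t)$ and $\|\nabla p(u(t))\|_{L^1(B_{r(t)})}$ are locally integrable on $(0,\infty)$, and
\begin{align}
\int_0^\infty\!\!\int_{B_{r(t)}}u\varphi_t\ud x\ud t&=\kappa\int_0^\infty\!\!\int_{B_{r(t)}}\nabla p(u)\cdot\nabla\varphi\ud x\ud t,\label{eq:weak1}\\
\int_0^\infty\!\!\int_{B_{r(t)}}\varphi_t\ud x\ud t&=\int_0^\infty\Bigl(\frac{n-1}r-\beta\Bigr)\varphi(r,t)P(r)\ud t\label{eq:weak2}
\end{align}
for all radial $\varphi\in C_c^\infty(\R^n\times(0,\infty))$.
\end{defin}

These are the two identities of \cite[\S5]{Zaal}. The integrability conditions, which are left implicit there, give the integrals a meaning. It is not assumed that $\nabla p(u)/u$ is square integrable with respect to $u$.

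\begin{thm}\label{th:weak}
For a continuous curve $z:[0,\infty)\to\States$, the following are equivalent:
\begin{enumerate}[(a)]
\item $z$ is a curve of maximal slope for $\Phi$;
\item $z$ is a weak solution, and $\Phi\circ z$ is nonincreasing;
\item $z$ is a weak solution.
\end{enumerate}
In particular, there is exactly one weak solution for each initial state.
\end{thm}
\begin{proof}
By Theorem \ref{th:flow}, the curves of maximal slope are the Lagrangian solutions, and $\Phi$ is nonincreasing along them. It remains to show that weak and Lagrangian solutions are the same. Write $M$ and $X$ for the cumulative mass and the quantile function of $u(t)$. Since $M$ is continuous in $(\rho,t)$, the functions $X$, $u$ and $q$ have jointly measurable versions. The integrability conditions in the two definitions agree, because $\|\frac qu(X)\|_{L^1(0,1)}=\|\nabla p(u)\|_{L^1(B_r)}$ by \eqref{eq:pushq}. The equation $z'=-Az$ reads
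\begin{equation}\label{eq:lagrange}
r'=\beta-\frac{n-1}r,\qquad X_t=-\kappa\,\frac qu(X).
\end{equation}

Suppose that \eqref{eq:lagrange} holds. The time derivatives of $\int_0^1\varphi(X,t)\ud m$ and $\int_0^r\varphi P\ud\rho$ have integral zero over $(0,\infty)$. By the chain rule, \eqref{eq:push} and \eqref{eq:pushq}, these two statements are \eqref{eq:weak1} and \eqref{eq:weak2}.

Conversely, let $z$ be a weak solution, and let $\alpha,g\in C_c^\infty(0,\infty)$. In \eqref{eq:weak2}, take $\varphi$ equal to $\alpha(t)$ on a large ball. This gives $V(r)'=(\beta-\frac{n-1}r)P(r)$ in the sense of distributions, and hence the first equation in \eqref{eq:lagrange}. In \eqref{eq:weak1}, take $\varphi(x,t)=\alpha(t)\int_{|x|}^\infty g$. Extending $q$ by zero for $\rho>r(t)$, one finds
\[
\iint\alpha'g\,M\ud\rho\ud t=-\kappa\iint\alpha g\,qP\ud\rho\ud t.
\]
So, for almost every $\rho$, the function $M(\rho,\cdot)$ is locally absolutely continuous with $M_t=\kappa qP$. For $\eta\in C([0,1])$, the equivalence of $\rho<X(m)$ and $M(\rho)<m$ gives
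\[
\int_0^1\eta X\ud m=\int_0^\infty\!\!\int_{M(\rho,t)}^1\eta\ud m\ud\rho.
\]
By the chain rule and \eqref{eq:pushq}, for $0<t_0<t_1$,
\begin{align*}
\int_0^1\eta\,\bigl(X(t_1)-X(t_0)\bigr)\ud m&=-\kappa\int_{t_0}^{t_1}\!\!\int_0^r\eta(M)\,qP\ud\rho\ud t\\
&=-\kappa\int_{t_0}^{t_1}\!\!\int_0^1\eta\,\frac qu(X)\ud m\ud t.
\end{align*}
Since $\eta$ is arbitrary, this is the second equation in \eqref{eq:lagrange}.
\end{proof}

For a curve that is only defined for $t>0$, the equivalence follows by applying the theorem on each interval $[t_0,\infty)$.

\section{Varying permeability}\label{s:permeability}

In the aquaporin model of \cite[\S6]{Zaal}, the permeability of the membrane is inversely proportional to its area, and $\iota$ is replaced by $V$. The proofs above carry over, because they only use that $\iota$ is convex, is smooth with $\iota'>0$ on $(0,\infty)$, and satisfies $V\le C(1+\iota^2)$. For such $\iota$, the first components of $Gz$ and $Az$ are
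\[
-\frac{P(r)}{\iota'(r)}\,\beta\qquad\text{and}\qquad\frac{P(r)}{\iota'(r)}\Bigl(\frac{n-1}r-\beta\Bigr).
\]
For $\iota=V$, the perimeter $\Pi(a)$ is a multiple of $|a|^{(n-1)/n}$. It is cut off in every dimension as it was for $n=2$, so that $\lambda<0$. With this change, Theorems \ref{th:slope}, \ref{th:flow} and \ref{th:weak} hold with the factor $P(r)$ deleted from the slope formula and from \eqref{eq:weak2}. The law of motion of the membrane becomes $P(r)r'=\beta-(n-1)/r$.

\end{document}
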